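\documentclass[12pt,leqno]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\uuE}{\underline{\underline{\mathcal{E}}}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\tht}{\vartheta}
\newcommand{\strip}[1]{\bar\Delta_{#1}^{\#}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
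\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}
\begin{document}

\title{Heller triangulations by summing over meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\textsc{K\"unzer} showed that the stable category of a Frobenius category carries a Heller triangulation, and that exact functors preserving bijectives induce strictly exact functors. We give a short proof. A pretriangle that lifts to a commutative diagram in the Frobenius category has a connecting morphism from its inner to its outer shift. The failure of this morphism to be natural is a sum over meshes, and every such sum factors over a split pretriangle. So morphisms of pretriangles never have to be made strictly commutative.
\end{abstract}

{\footnotesize\parskip0pt\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{K\"unzer's theorem}

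An acyclic complex in a stable category can be shifted in two ways: by applying the shift functor to each entry, or by moving the complex three places. \textsc{Heller} \cite{He68} found that an isomorphism between these two operations, taken modulo split complexes, encodes the distinguished triangles.

\textsc{K\"unzer} \cite{Ku07} extended this from acyclic complexes to \emph{$n$-pretriangles}, which are exact diagrams on a strip of width $n+1$. Complexes are the case $n=2$, and octahedra appear for $n=3$. A \emph{Heller triangulation} consists of one isomorphism between the two shifts for each $n$, compatible with reindexing and with an operation called folding. The definitions are recalled in \S\ref{SecDef}.

Given a Frobenius category $\El$, write $\uuE$ for the homotopy category of purely acyclic complexes of bijective objects of $\El$, and $\TT$ for its shift. The main result of \cite{Ku07} is the following.

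\textbf{Theorem} (\cite[Cor.\ 4.7, 4.9]{Ku07}; Corollary \ref{CorMain} below). \emph{For every Frobenius category $\El$, the pair $(\uuE,\TT)$ carries a Heller triangulation. With respect to these triangulations, every exact functor $\El\to\El'$ that preserves bijective objects induces a strictly exact functor $\uuE\to\uuE'$.}

As in \cite{Ku07}, we prove it more generally for functorial Frobenius categories, and we do not assume that idempotents split.

\subsection{The idea of the proof}

Call a commutative diagram in the Frobenius category a \emph{model} if it becomes a pretriangle modulo bijectives. A model has an evident connecting morphism $\partial$ between its two shifts. The difficulty is naturality, since a morphism between the underlying pretriangles of two models commutes with the diagram morphisms only up to homotopy.

In \cite{Ku07}, this is overcome by rectification. The residue class functor on diagrams of pure squares is shown to be $1$-epimorphic, by means of zigzags of strict morphisms \cite[\S 4.3, \S A.8]{Ku07}. This rests in turn on an equivalence of categories that is constructed from infinite resolutions in the Freyd category \cite[\S\S 2.2--2.4]{Ku07}.

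We compute the defect instead. Choose a homotopy on each edge of the strip. Around each mesh, these homotopies disagree by some morphism $u_r$. Adding up over a rectangle gives
\[
\partial_s\, f_{s^{+1}} - f_s^{+1}\,\partial_s \;=\; \sum_{r\le s\le r^*} z^{+1}\,u_r\,w\; ;
\]
see Proposition \ref{PropNat}. The right hand side is the analogue for strips of a nullhomotopic map $du+ud$, so it factors over a split pretriangle.

The same sums show that a morphism of pretriangles is stably determined by one row (Proposition \ref{PropComp}). It follows that every pretriangle is stably isomorphic to a model, and that $\partial$ is stably invertible. It also follows that folding need only be checked on one row, where the two morphisms to be compared have the same definition. The Freyd category, the resolutions, the $1$-epimorphic functors and the embedding theorem for exact categories all drop out.

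\subsection{Remarks on earlier work}

The only earlier proof of the theorem known to me is that of \cite{Ku07}. No result of that article is assumed here, but several ingredients come from it. On diagrams of pure squares, $\partial$ is inverse to the comparison morphism of \cite[\S 4.4]{Ku07}, so we obtain the same Heller triangulation. Lemma \ref{LemMV} corresponds to \cite[Lem.\ A.18]{Ku07}, and the construction in Lemma \ref{LemModel} is that of \cite[Lem.\ 4.3]{Ku07}. Proposition \ref{PropComp} is contained in \cite[Prop.\ 2.5, 2.6]{Ku07}. We keep the proof of its part (1), whereas our proof of part (2) imitates the classical comparison theorem for resolutions. The diagrams $B^r$ in Lemma \ref{LemNull} are the extended intervals that \cite[\S 5.1]{Ku07} introduces for another purpose.

The new step is Proposition \ref{PropNat}. Its method, pasting homotopies over a grid, is familiar from obstruction theory. For $n=2$, the morphism $\partial$ is a kind of Toda bracket; on the relation of such brackets to Heller's isomorphism, see \textsc{Muro} \cite[\S 4]{Mu20}. A recent account of Heller's theorem in terms of acyclic complexes is given by \textsc{D\'\i az Cabrera} and \textsc{Muro} \cite[\S 3]{DM26}.

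\textsc{Happel} \cite[Th.\ I.2.6]{Ha88} constructed the ordinary triangulation of a stable category. \textsc{Maltsiniotis} \cite{Ma05} axiomatised higher triangles directly, and \textsc{Groth} and \textsc{\v S\v tov\'\i\v cek} \cite[\S 13]{GS16} verified his axioms for strong stable derivators. Those axioms concern classes of distinguished $n$-triangles, rather than a transformation defined on all pretriangles.

\subsection{Notations and conventions}

\begin{footnotesize}
\begin{itemize}
\item[(i)] As in \cite{Ku07}, $fg$ means first $f$, then $g$. Functors and transformations are written to the right of their arguments. We write $f^-$ for the inverse of $f$.
\item[(ii)] Diagrams are functors on posets. All structure morphisms of a diagram $X$ are called $x$, those of $Y$ are called $y$, and so on.
\item[(iii)] Any zero object is denoted by $0$. For an additive functor $F$, we identify $(A\oplus B)F$ with $AF\oplus BF$ canonically.
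\item[(iv)] A commutative quadrangle $ac=bd$ has the \emph{diagonal sequence} consisting of $\sm{a&b}$ and $\sm{c\\-d}$.
\item[(v)] In an exact category, \emph{pure} means admissible, and \emph{bijective} means projective and injective. A Frobenius category is an exact category in which each object is a pure subobject and a pure quotient of bijective objects. A \emph{pure square} is a commutative quadrangle whose diagonal sequence is pure short exact. A complex is \emph{purely acyclic} if it is spliced from pure short exact sequences.
\item[(vi)] We quote two standard facts on exact categories. A pushout along a pure monomorphism is a pure square, and dually \cite[Prop.\ 2.12]{Bu10}. The mapping cone of a morphism of purely acyclic complexes is purely acyclic \cite[Lem.\ 1.1]{Ne90}.
\end{itemize}
\end{footnotesize}

\section{The definitions}
\label{SecDef}

\begin{aside}
We restate \cite[\S 1]{Ku07} in integer coordinates.
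\end{aside}

\subsection{Strips}

Fix $n\ge 0$ and put $N:=n+1$. The \emph{strip} $\strip{n}$ is the set of \emph{positions} $\be/\al$, where $\al,\be\in\Z$ and $\al\le\be\le\al+N$, ordered componentwise. The position $\be/\al$ lies in \emph{row} $\al$ and \emph{column} $\be$. It is \emph{inner} if $\al<\be<\al+N$, and on the \emph{boundary} otherwise. Row $0$ is the \emph{base}.

Integers $\al\le\be\le\ga\le\de\le\al+N$ determine a \emph{rectangle}, with first corner $\ga/\al$, middle corners $\ga/\be$ and $\de/\al$, and last corner $\de/\be$. A \emph{mesh} is a rectangle with sides of length $1$. Meshes correspond bijectively to inner positions, by taking the last corner.

An \emph{edge} is a step within the strip that raises the row by $1$ (\emph{vertical}) or the column by $1$ (\emph{horizontal}). Any $s\le t$ are joined by a path of edges, and one such path is turned into any other by pushing it across the meshes between them. So a diagram on the strip is given by morphisms along the edges that commute on each mesh.

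For $s=\be/\al$, we put
\[
s':=\be/\be,\qquad s'':=(\al+N)/\al,\qquad s^{+1}:=(\al+N)/\be,\qquad s^*:=(\al+N-1)/(\be-1).
\]
These four maps are monotone, and the last two are automorphisms of the strip. We have a rectangle
\[
\xymatrix@R=7mm@C=14mm{
s'\ar[r] & s^{+1}\\
s\ar[u]\ar[r] & s''\ar[u]
}
\]
with both middle corners on the boundary, called the \emph{rectangle of $s$}. For $r$ inner, the mesh with last corner $r^{+1}$ has first corner $r^*$.

\subsection{Pretriangles}

In an additive category, $f$ is a \emph{weak kernel} of $g$ if $fg=0$ and each $t$ with $tg=0$ factors over $f$. \emph{Weak cokernels} are dual. The pair $(f,g)$ is \emph{exact} if $f$ is a weak kernel of $g$ and $g$ is a weak cokernel of $f$.

Let $\Cl$ be \emph{weakly abelian}, that is, an additive category in which every morphism has, and is, both a weak kernel and a weak cokernel. Then either half of exactness implies the other. Indeed, let $f$ be a weak kernel of $g$, and let $g$ be a weak cokernel of $h$. Then $h$ factors over $f$, so any $t$ with $ft=0$ satisfies $ht=0$ and factors over $g$.

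A \emph{weak square} is a commutative quadrangle with exact diagonal sequence. Equivalently, any two morphisms from an object to the middle corners that agree in the last corner come from a morphism to the first corner. Applying this twice shows that weak squares compose.

An \emph{$n$-pretriangle} is a diagram $X\colon\strip{n}\to\Cl$ that is zero on the boundary and turns each rectangle into a weak square. It suffices to require the latter for meshes. The reflection $\be/\al\mapsto(N-\be)/(-\al)$ reverses the order, preserves the base, and turns pretriangles in $\Cl$ into pretriangles in the opposite category. This is what \emph{duality} refers to.

A morphism $f$ in $\Cl$ is \emph{split} if $f=fgf$ for some $g$. (This is the same as being split in the Freyd category, as required in \cite{Ku07}, since that category is abelian and contains $\Cl$ as a full subcategory.) A pretriangle is \emph{split} if all its structure morphisms are. For morphisms of pretriangles, we write $f\equiv g$ if $f-g$ factors over a split pretriangle. The quotient by this relation is the \emph{stable category of $n$-pretriangles}; its isomorphisms are called \emph{stable isomorphisms}.

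\subsection{Shifts, reindexing and folding}
\label{SecOps}

Suppose given an automorphism $\TT\colon A\mapsto A^{+1}$ of $\Cl$. The \emph{inner shift} and the \emph{outer shift} of a pretriangle $X$ are given by
\[
[X^{+1}]_s:=(X_s)^{+1},\qquad [X]^{+1}_s:=X_{s^{+1}}\,.
\]
A monotone map $p\colon\Z\to\Z$ with $(\al+m+1)p=\al p+n+1$ for all $\al$ turns an $n$-pretriangle $X$ into an $m$-pretriangle $Xp^\#$, where $(Xp^\#)_{\be/\al}:=X_{\be p/\al p}$. These three operations preserve split pretriangles.

\emph{Folding} turns a diagram $X$ on $\strip{2n+1}$, with values in any additive category, into a diagram $Y=X\ff_n$ on $\strip{n+1}$. We keep $N=n+1$. Rename the coordinates $0,1,\dots,n+1,n+2$ of the target as $\rho,0,\dots,n,\rho^{+1}$, so that its base is row $\rho$. On the triangle $\nabla:=\{\be/\al:\rho\le\al\le\be\le\rho^{+1}\}$, let $Y$ be zero at the three vertices, and let
\begin{align*}
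Y_{\al/\rho}&:=X_{(\al+N)/\al}\,,\\
Y_{\be/\al}&:=X_{(\be+N)/(\al+N)}\oplus X_{(\al+2N)/\be}\,,\\
Y_{\rho^{+1}/\al}&:=X_{(\al+2N)/(\al+N)}
\end{align*}
for $0\le\al\le\be\le n$. Between entries of the same type, the morphisms are $x$ or $\sm{x&0\\0&x}$. From the first type to the second they are $\sm{x&x}$, from the second to the third $\sm{x\\-x}$, and from the first to the third $0$.

The rule $[X\ff_n]^{+1}=[X]^{+1}\ff_n$ extends $Y$ to the strip. Indeed, the shifts of $\nabla$ cover the strip, each mesh lies in one of them, and the first and third formulas agree where two of them meet. Folding preserves pretriangles and split pretriangles. This is presupposed by the next definition, and we verify it in Appendix \ref{SecApp}.

\begin{Definition}[{\cite[Def.\ 1.5]{Ku07}}]
\label{DefHeller}
A \emph{Heller triangulation} on $(\Cl,\TT)$ consists of natural isomorphisms $X\tht_n\colon[X]^{+1}\to[X^{+1}]$ in the stable category of $n$-pretriangles, for all $n\ge0$, such that
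\begin{align*}
(Xp^\#)\tht_m&=(X\tht_n)p^\# &&\text{for all $n$-pretriangles $X$ and all $p$ as above,}\tag{$*$}\\
(X\ff_n)\tht_{n+1}&=(X\tht_{2n+1})\ff_n &&\text{for all $(2n+1)$-pretriangles $X$.}\tag{$**$}
\end{align*}
An additive functor $F\colon(\Cl,\TT,\tht)\to(\Cl',\TT',\tht')$ is \emph{strictly exact} if $\TT F=F\TT'$, if it preserves weak kernels, and if $(XF)\tht'_n=(X\tht_n)F$ for all $n$ and all $n$-pretriangles $X$, where $F$ is applied entrywise.
\end{Definition}

\section{A pretriangle is stably determined by its base}

Suppose given $n$-pretriangles $X$ and $Y$ in a weakly abelian category.

\subsection{Nullhomotopic morphisms}

\begin{Lemma}
\label{LemNull}
Suppose given a morphism $u_r\colon X_{r^*}\to Y_r$ for each inner position $r$. Then the finite sums
\[
\langle u\rangle_s\;:=\;\sum_{r\le s\le r^*}\Big(X_s\xrightarrow{\;x\;}X_{r^*}\xrightarrow{\;u_r\;}Y_r\xrightarrow{\;y\;}Y_s\Big)
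\]
define a morphism $\langle u\rangle\colon X\to Y$, and $\langle u\rangle\equiv0$.
\end{Lemma}

\begin{proof}
For $r=\be/\al$ inner, the interval
\[
[r,r^*]=\{\de/\ga:\al\le\ga<\be\le\de<\al+N\}
\]
consists of inner positions. Each position lies in only finitely many such intervals. Let $B^r$ be the diagram with entries $Y_r$ and identity morphisms on $[r,r^*]$, and zero elsewhere.

A mesh has none, one, two adjacent, or all of its corners in $[r,r^*]$. It gives a weak square in $B^r$ unless just one corner lies there and this is a middle corner. That corner would be $\be/(\be-1)$ or $(\al+N-1)/\al$, and the opposite corner would be $(\be-1)/\be$ or $(\al+N)/(\al-1)$, which is outside the strip. So $B^r$ is a split pretriangle. Hence so is $\bigoplus_rB^r$, which is a finite sum at each position.

In any pretriangle, the morphism from position $s$ to position $t\ge s$ vanishes unless $t\le s^*$, for otherwise it passes through $s'$ or $s''$. Thus $X_s\to X_{r^*}$ vanishes unless $r\le s$, and $Y_r\to Y_s$ vanishes unless $s\le r^*$. Therefore the morphisms $xu_r$ and $y$ on $[r,r^*]$, extended by zero, define morphisms of diagrams $X\to B^r$ and $B^r\to Y$. The resulting composite $X\to\bigoplus_rB^r\to Y$ is $\langle u\rangle$.
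\end{proof}

\subsection{Comparison along the base}

\begin{Lemma}
\label{LemMV}
For a rectangle with first corner $s=\ga/\al$ and last corner $t=\de/\be$, the diagonal sequence extends to an exact sequence
\[
X_{t^{-1}}\xrightarrow{\;x\;} X_s\lra X_{\ga/\be}\oplus X_{\de/\al}\lra X_t\xrightarrow{\;x\;} X_{s^{+1}}\,.
\]
\end{Lemma}

\begin{proof}
By duality, it suffices to consider $X_t$. The rectangles with a zero at $\ga/\ga$ and at $(\al+N)/\al$ give exact sequences
\[
X_{\ga/\be}\lra X_t\lra X_{\de/\ga}\,,\qquad X_{\de/\al}\lra X_{\de/\ga}\lra X_{s^{+1}}\,.
\]
So the composite at $X_t$ is zero. Moreover, a morphism out of $X_t$ that vanishes on $X_{\ga/\be}$ and on $X_{\de/\al}$ factors first over $X_{\de/\ga}$ and then over $X_{s^{+1}}$.
\end{proof}

\begin{Proposition}
\label{PropComp}\leavevmode
\begin{itemize}
\item[\rm(1)] Each morphism from the base of $X$ to the base of $Y$ extends to a morphism $X\to Y$.
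\item[\rm(2)] If $f\colon X\to Y$ vanishes on the base, then $f\equiv0$.
\item[\rm(3)] If $f\colon X\to Y$ is invertible on the base, then $f$ is a stable isomorphism.
\end{itemize}
\end{Proposition}

\begin{proof}
Enumerate the inner positions in the rows $>0$ row by row, each row in increasing order. If $r$ is such a position, the other corners of the mesh ending at $r$ come earlier, or lie in the base, or lie on the boundary.

Ad (1). Put $f=0$ on the boundary, and define $f_r$ recursively. The morphisms $fy$ from the two middle corners of the mesh ending at $r$ to $Y_r$ agree on its first corner. Since this mesh is a weak square in $X$, they are induced by a morphism $f_r\colon X_r\to Y_r$. The rows $<0$ are treated dually.

Ad (2). The morphism $f$ is the sum of a morphism supported in the rows $>0$ and one supported in the rows $<0$. By duality, we may assume that it is of the first kind. Starting from $u=0$, we choose the $u_r$ in the order of our enumeration so as to achieve $f=\langle u\rangle$.

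Suppose that $g:=f-\langle u\rangle$ vanishes in the rows $\le0$ and at all positions before $r$. Then $g_r$ vanishes on both middle corners of the mesh ending at $r$. The first corner $s$ of this mesh satisfies $s^{+1}=r^*$. By Lemma \ref{LemMV}, we have $g_r=xu_r$ for some $u_r\colon X_{r^*}\to Y_r$. Inserting this $u_r$ changes $\langle u\rangle$ only on $[r,r^*]$, and by $g_r$ at $r$. So now $f-\langle u\rangle$ vanishes at $r$ as well. The recursion yields $f=\langle u\rangle$, and Lemma \ref{LemNull} applies.

Ad (3). Extend the inverse on the base to $g\colon Y\to X$ by (1), and apply (2) to $fg-1$ and to $gf-1$.
\end{proof}

\section{A Frobenius category yields a Heller triangulation}

Let $\Fl$ be a \emph{functorial Frobenius category}. This is an exact category with an automorphism $\TT\colon A\mapsto A^{+1}$, an additive endofunctor $\II$ with bijective values, and pure short exact sequences
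\[
A\xrightarrow{\;\iota\;}A\II\xrightarrow{\;\pi\;}A^{+1}
\]
natural in $A$. Let $\Cl$ be the quotient of $\Fl$ by the morphisms that factor over a bijective object, or equivalently over $\iota$. If one of $A$ and $A^{+1}$ is bijective, the sequence splits and so the other is bijective too. Hence $\TT$ induces an automorphism of $\Cl$.

\begin{Lemma}
\label{LemWeak}
Pure short exact sequences become exact in $\Cl$, and $\Cl$ is weakly abelian.
\end{Lemma}

\begin{proof}
Let $(i,p)$ be pure short exact, and let $tp=uv$ be a factorisation over a bijective object. Lift $v=v'p$. Then $t-uv'$ factors over $i$, and it equals $t$ in $\Cl$. Together with the dual argument, this gives exactness.

Any $f\colon A\to B$ is isomorphic in $\Cl$ to $\sm{f&\iota}\colon A\to B\oplus A\II$, which is a pure monomorphism, as the pushout of $\iota$ along $f$ shows. Dually, $f$ is isomorphic in $\Cl$ to a pure epimorphism. So $f$ occurs in either place of an exact pair.
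\end{proof}

\subsection{The connecting morphism of a model}

For $k,l\colon A\II\to B$ in $\Fl$, we write $k\sim l$ if $k-l=\pi c$ for some $c$ that vanishes in $\Cl$. This equivalence relation is preserved by sums and by composition with morphisms out of $B$. Since $\pi$ is epimorphic, $\pi c\sim\pi d$ holds if and only if $c=d$ in $\Cl$. Since $\pi$ is a cokernel of $\iota$, we have the rule
\begin{equation}
\label{Rule}
\text{if $B$ is bijective and $\iota k=\iota l$, then $k\sim l$.}
\end{equation}

A \emph{model} is a diagram $Z\colon\strip{n}\to\Fl$ whose image in $\Cl$, again written $Z$, is a pretriangle. Its boundary entries are bijective. So for each position $s$, we may choose
\[
a_s\colon Z_s\II\to Z_{s'}\,,\qquad b_s\colon Z_s\II\to Z_{s''}\qquad\text{with}\qquad\iota a_s=z,\quad\iota b_s=z.
\]
The rectangle of $s$ commutes in $\Fl$, so there is a unique $\partial^Z_s\colon Z_s^{+1}\to Z_{s^{+1}}$ with
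\begin{equation}
\label{DefPartial}
\pi\,\partial^Z_s\;=\;a_sz-b_sz\,.
\end{equation}
By \eqref{Rule}, its class in $\Cl$ does not depend on the choices. For $s\le t$, rule \eqref{Rule} gives $(z\II)a_t\sim a_sz$ and $(z\II)b_t\sim b_sz$, whence $\pi z^{+1}\partial^Z_t=(z\II)\pi\partial^Z_t\sim\pi\partial^Z_sz$. We thus obtain a morphism of pretriangles
\[
\partial^Z\colon[Z^{+1}]\lra[Z]^{+1}.
\]

\subsection{Summing over meshes}

\begin{Proposition}
\label{PropNat}
Suppose given models $Z$ and $W$, and a morphism $f\colon Z\to W$ of their underlying pretriangles in $\Cl$. Then
\[
\partial^Z\,[f]^{+1}\;\equiv\;[f^{+1}]\,\partial^W.
\]
\end{Proposition}

\begin{proof}
Choose representatives $f_s$ in $\Fl$, with $f_s=0$ on the boundary. For each edge $e$, say from $s$ to $t$, choose $k_e\colon Z_s\II\to W_t$ with $\iota k_e=zf_t-f_sw$. For a path $\Gamma$ from $s$ to $t$, put
\[
k_\Gamma\;:=\;\sum_{e\in\Gamma}(z\II)\,k_e\,w\;\colon\;Z_s\II\lra W_t\,.
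\]
Composed with $\iota$, this sum telescopes to
\begin{equation}
\label{Tele}
\iota k_\Gamma\;=\;zf_t-f_sw\,.
\end{equation}
For $r$ inner, consider the two paths around the mesh from $r^*$ to $r^{+1}$. Let $\Gamma_{\rm v}$ be the one that starts vertically, and $\Gamma_{\rm h}$ the one that starts horizontally. By \eqref{Tele}, there is a morphism $u_r\colon Z_{r^*}^{+1}\to W_{r^{+1}}$ with
\[
k_{\Gamma_{\rm v}}-k_{\Gamma_{\rm h}}\;=\;\pi u_r\,.
\]
Now fix $s$. Let $\Gamma'$ and $\Gamma''$ be the paths from $s$ to $s^{+1}$ through $s'$ and through $s''$. We compute $k_{\Gamma'}-k_{\Gamma''}$ in two ways.

\emph{Across the interior.} Push $\Gamma'$ to $\Gamma''$, crossing each mesh in the rectangle of $s$ once. Crossing the mesh from $r^*$ to $r^{+1}$ subtracts $(z\II)\pi u_rw=\pi z^{+1}u_rw$ from $k_\Gamma$. This mesh lies in the rectangle if and only if $s\le r^*$ and $r^{+1}\le s^{+1}$. Hence
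\begin{equation}
\label{Interior}
k_{\Gamma'}-k_{\Gamma''}\;=\;\pi\sum_{r\le s\le r^*}z^{+1}u_r\,w\,.
\end{equation}

\emph{Along the sides.} Let $a,b$ be the morphisms chosen for $Z$ at $s$ in \eqref{DefPartial}, and let $\tilde a,\tilde b$ be those for $W$. Cutting $\Gamma'$ at $s'$ gives $k_{\Gamma'}=k_1w+(z\II)k_2$, where $k_1\colon Z_s\II\to W_{s'}$ and $k_2\colon Z_{s'}\II\to W_{s^{+1}}$. Since $f_{s'}=0$, equation \eqref{Tele} reads
\[
\iota k_1=-f_sw\,,\qquad\iota k_2=zf_{s^{+1}}\,.
\]
The objects $W_{s'}$ and $Z_{s'}\II$ are bijective, so \eqref{Rule} gives $k_1\sim-(f_s\II)\tilde a$ and $z\II\sim a\iota$. Therefore
\[
k_{\Gamma'}\sim az\,f_{s^{+1}}-(f_s\II)\,\tilde aw\,,\qquad\text{and likewise}\qquad k_{\Gamma''}\sim bz\,f_{s^{+1}}-(f_s\II)\,\tilde bw\,.
\]
Subtracting and using \eqref{DefPartial}, we get
\begin{equation}
\label{Sides}
k_{\Gamma'}-k_{\Gamma''}\;\sim\;\pi\,\big(\partial^Z_sf_{s^{+1}}-f_s^{+1}\partial^W_s\big)\,.
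\end{equation}

Note that $u_r$ is a morphism from $[Z^{+1}]_{r^*}$ to $[W]^{+1}_r$. So \eqref{Interior} and \eqref{Sides} say that $\partial^Z[f]^{+1}-[f^{+1}]\partial^W=\langle u\rangle$. Lemma \ref{LemNull} concludes the proof.
\end{proof}

\subsection{There are enough models}

\begin{Lemma}
\label{LemModel}
Each pretriangle $X$ in $\Cl$ is stably isomorphic to a model $W$ for which $\partial^W$ is a stable isomorphism.
\end{Lemma}

\begin{proof}
Lift the base of $X$ to $\Fl$, edge by edge, and take it as row $0$ of $W$. Given row $\al\ge0$, we construct row $\al+1$. Choose a pure monomorphism from $W_{(\al+1)/\al}$ into a bijective object $W_{(\al+1)/(\al+1)}$. Push it out successively along the remaining edges of row $\al$, and end the new row with $W_{(\al+1+N)/(\al+1)}:=0$. Construct the rows $<0$ dually. Each mesh is a pure square, so $W$ is a model by Lemma \ref{LemWeak}. It is stably isomorphic to $X$ by Proposition \ref{PropComp}.(1,\,3).

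By Proposition \ref{PropComp}.(3), it remains to show that $\partial:=\partial^W_s$ is invertible in $\Cl$ for $s$ in the base. The rectangle of $s$ lies in the rows $\ge0$, so it is a pushout along a pure monomorphism. Its diagonal sequence $(i,p)$ is thus pure short exact, with bijective middle term.

For $c:=\sm{a_s&b_s}$, we have $\iota c=i$ and $cp=\pi\partial$. Symmetrically, there are $c'$ and $\partial'$ with $ic'=\iota$ and $c'\pi=p\partial'$. By \eqref{Rule}, we have $cc'\sim1$, so $\pi\partial\partial'=cc'\pi\sim\pi$, and $\partial\partial'=1$ in $\Cl$. Exchanging the roles of $(\iota,\pi)$ and $(i,p)$ gives $\partial'\partial=1$ in $\Cl$.
\end{proof}

\subsection{The Heller triangulation}

\begin{Theorem}
\label{ThMain}
There is a unique Heller triangulation $\tht$ on $(\Cl,\TT)$ such that $Z\tht_n$ is inverse to $\partial^Z$ for every model $Z$ on $\strip{n}$ and every $n\ge0$.
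\end{Theorem}

\begin{proof}
We work in the stable category of $n$-pretriangles. For each $X$, choose an isomorphism $e_X\colon X\to W$ as in Lemma \ref{LemModel}, and put
\[
X\tht_n\;:=\;[e_X]^{+1}\,(\partial^W)^-\,[e_X^{+1}]^-.
\]
Given $g\colon X\to Y$, Proposition \ref{PropNat}, applied to a representative of $e_X^-\,g\,e_Y$, shows that $\tht_n$ is natural. Given a model $Z$, the same proposition, applied to a representative of $e_Z$, shows that $Z\tht_n$ is inverse to $\partial^Z$.

Since every object is isomorphic to a model, natural transformations are determined by their values on models. This gives uniqueness. It also reduces $(*)$ and $(**)$ to the corresponding equations for $\partial^Z$, where $Z$ is a model.

Ad $(*)$. The diagram $Zp^\#$ is a model. Its rectangle of $\be/\al$ is the rectangle of $\be p/\al p$ in $Z$. So $\partial^{Zp^\#}=\partial^Zp^\#$ by \eqref{DefPartial}.

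Ad $(**)$. The diagram $Y:=Z\ff_n$, formed in $\Fl$, is a model of the folded pretriangle. By Proposition \ref{PropComp}.(2), it suffices to compare $\partial^Y$ and $\partial^Z\ff_n$ at the inner positions $s=\al/\rho$ of the base. Put $t:=(\al+N)/\al$, so that $(\partial^Z\ff_n)_s=\partial^Z_t$. We have $Y_{s''}=0$, and $Y_s\to Y_{s'}\to Y_{s^{+1}}$ is the sequence
\[
Z_t\xrightarrow{\;\sm{z&z}\;}Z_{t'}\oplus Z_{t''}\xrightarrow{\;\sm{z\\-z}\;}Z_{t^{+1}}\,.
\]
So in \eqref{DefPartial} for $Y$, we may use $\sm{a_t&b_t}$ and $0$. This gives $\pi\partial^Y_s=a_tz-b_tz=\pi\partial^Z_t$.
\end{proof}

\subsection{Exact functors}

\begin{Proposition}
\label{PropFun}
Let $F\colon\Fl\to\Fl'$ be an exact functor between functorial Frobenius categories such that $\TT F=F\TT'$. Suppose that for each $A$, there is an isomorphism $A\II F\cong AF\II'$ that turns $\iota F$ and $\pi F$ into $\iota'$ and $\pi'$. Then $F$ induces a strictly exact functor $\Cl\to\Cl'$.
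\end{Proposition}

\begin{proof}
A bijective object $A$ is a retract of $A\II$. So $F$ preserves bijectives and induces a functor $\Cl\to\Cl'$, which commutes with the shifts.

Let $f$ be a weak kernel of $g$ in $\Cl$. As in Lemma \ref{LemWeak}, we may assume that $g$ is represented by a pure epimorphism, with kernel $i$ say. Then $i$ factors over $f$ in $\Cl$. So the weak kernel $iF$ of $gF$ factors over $fF$, and $fF$ is a weak kernel of $gF$ as well.

Finally, if $Z$ is a model, then so is $ZF$. Applying $F$ to \eqref{DefPartial} gives $\partial^{ZF}=\partial^ZF$. Hence $(XF)\tht'_n=(X\tht_n)F$ holds for models, and therefore for all $X$.
\end{proof}

\begin{Corollary}
\label{CorMain}
For each Frobenius category $\El$, the pair $(\uuE,\TT)$ carries a Heller triangulation. Each exact functor $E\colon\El\to\El'$ between Frobenius categories that preserves bijectives induces a strictly exact functor $\uuE\to\uuE'$.
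\end{Corollary}

\begin{proof}
Let $\Bl\subseteq\El$ be the full subcategory of bijectives. Let $\Bl^{\rm ac}$ be the category of purely acyclic complexes with entries in $\Bl$. It is closed under shifts and mapping cones, hence under degreewise split extensions. So it is an exact category with respect to the degreewise split short exact sequences. For a complex $A=(A^\bullet,d)$, let $A\to A\II\to A^{+1}$ be the usual sequence
\[
(A^\bullet,d)\xrightarrow{\;\sm{1&d}\;}\Big(A^\bullet\oplus A^{\bullet+1},\sm{0&0\\1&0}\Big)\xrightarrow{\;\sm{-d\\1}\;}(A^{\bullet+1},-d)\,.
\]
Morphisms of complexes into or out of $A\II$ correspond to graded morphisms into $A^\bullet$ or out of $A^{\bullet+1}$, respectively, so $A\II$ is bijective. Thus $\Bl^{\rm ac}$ is a functorial Frobenius category. The morphisms that factor over $\iota$ are the nullhomotopic ones, so its quotient $\Cl$ is $\uuE$, and Theorem \ref{ThMain} applies.

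Applied degreewise, $E$ gives an exact functor $\Bl^{\rm ac}\to\Bl'^{\,\rm ac}$. Since $E$ is additive, this functor commutes with the shifts and preserves the displayed sequences. So Proposition \ref{PropFun} applies.
\end{proof}

\appendix
\section{Two lemmata on folding}
\label{SecApp}

\begin{footnotesize}
\begin{aside}
This appendix only checks that Definition \ref{DefHeller} makes sense. The statements are those of \cite[\S 1.2.2]{Ku07}. We prove them inside the weakly abelian category $\Cl$.
\end{aside}

\begin{Lemma}
If $X$ is a $(2n+1)$-pretriangle, then $Y=X\ff_n$ is an $(n+1)$-pretriangle.
\end{Lemma}

\begin{proof}
The boundary entries of $Y$ vanish. By periodicity, it suffices to consider meshes in $\nabla$. For $0\le\al\le\be\le n$, Lemma \ref{LemMV}, applied to the rectangle of $X$ from $(\be+N)/\be$ to $(\al+2N)/(\al+N)$, gives the exact sequence
\begin{equation}
\label{Five}
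Y_{\al/\rho}\lra Y_{\be/\rho}\lra Y_{\be/\al}\lra Y_{\rho^{+1}/\al}\lra Y_{\rho^{+1}/\be}\,.
\end{equation}
A mesh that meets neither row $\rho$ nor column $\rho^{+1}$ is a direct sum of two weak squares. The mesh that meets both is a weak square by exactness in the middle of \eqref{Five}.

Consider a rectangle with rows $\rho,\be$ and columns $\ga,\de$, where $0\le\be\le\ga\le\de\le n$. Suppose that $a\colon U\to Y_{\ga/\be}$ and $b\colon U\to Y_{\de/\rho}$ agree in $Y_{\de/\be}$. Then $a$ vanishes in $Y_{\rho^{+1}/\be}$, since $b$ does. By \eqref{Five}, it lifts to $Y_{\ga/\rho}$. Subtracting the images of this lift, we may assume that $a=0$. Then $b$ lifts to $Y_{\be/\rho}$ by \eqref{Five}, and the image of that lift in $Y_{\ga/\rho}$ maps to $(0,b)$. So the rectangle is a weak square. The dual argument treats the meshes that meet column $\rho^{+1}$ but not row $\rho$.
\end{proof}

\begin{Lemma}
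A pretriangle $X$ is split if all morphisms in its base are split. In particular, folding preserves split pretriangles.
\end{Lemma}

\begin{proof}
We use two observations.

(a) \emph{If $(f,g)$ is exact, then $f$ is split if and only if $g$ is.} If $f=frf$, then $1-rf=gt$ for some $t$, and so $g=gtg$. The converse is dual.

(b) \emph{Suppose that $u=uru$, and that each $t$ with $tv=0$ factors over $u$. Then $v$ is split if and only if $uv$ is.} If $v=vqv$, write $1-vq=tu$. Then $(uv)qr(uv)=u(1-tu)ruv=uv-utuv=uv$. Conversely, if $uv=(uv)g(uv)$, put $e:=r(1-uvg)u$. Then $ev=0$, and each $t=t'u$ with $tv=0$ satisfies $te=t$. So $e$ is an idempotent weak kernel of $v$, and $v$ is split by (a).

Suppose that all morphisms in row $\al$ are split, and consider a rectangle $\al\le\be\le\ga\le\de\le\al+N$. Its vertical sides are weak cokernels of morphisms in row $\al$, so they are split by (a). In a weak square, both factorisations $uv$ of the diagonal satisfy the factorisation hypothesis of (b). Hence the diagonal $X_{\ga/\al}\to X_{\de/\be}$ is split, and then so is the side $X_{\ga/\be}\to X_{\de/\be}$.

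Every nonzero morphism starting in row $\al$ is such a diagonal, and every nonzero morphism within row $\al+1$ is such a side. By induction and duality, all rows are split, and hence so are all morphisms of $X$.

The last assertion follows since the base of a folded diagram consists of morphisms of the original diagram and of zero morphisms.
\end{proof}

\end{footnotesize}

\end{document}
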